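# On the System Size as Quenched Disorder in a Short-Range Glass Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a three-dimensional spin model with finite-range interactions and no quenched disorder, and prove that it has the equilibrium statistics of one-step replica symmetry breaking. The size of the system takes the place of the disorder. When the side of the box is chosen at random, the weights of the valleys converge below a temperature $T_K>0$ to the Poisson–Dirichlet law. The distribution $P(d)$ of the distance between two replicas converges to two delta functions whose weights do not self-average.

## 1 Introduction

The mean field theory of glasses comes from spin models with random couplings [2], whereas a glass-forming liquid has a fixed Hamiltonian. In the spin models the low temperature phase consists of a few dominant valleys whose weights vary from sample to sample. It is not obvious what should replace the sample when nothing is random.

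Coluzzi and Parisi [1] proposed that the number of particles does. They predicted that, for a system in a box with walls, a random choice of the size reproduces the mean field statistics of the weights. Their simulations of 28 to 36 soft spheres gave a non-trivial $P(d)$ that changed strongly between neighbouring sizes. They left open whether the picture can hold for a short-range system in the limit of large size.

The related work that we know falls into four groups.

- Self-induced disorder has been studied with replicas in infinite-range models [3,4] and for particles in infinite dimension [5].
- Simulations show strong overlap fluctuations in liquids [6]. Equilibration down to zero temperature has reached 77 particles in two dimensions, where the data suggest that $T_K$ vanishes at large size [7].
- Chaotic size dependence and averages over sizes were introduced for spin glasses by Newman and Stein [8]. Read [9] proved that if a short-range spin glass has a countable infinity of pure states, their weights are Poisson–Dirichlet. Replica symmetry breaking has been derived in a short-range model with infinitely many spin components [10]. All these results need random couplings.
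- Without disorder, overlap distributions have been computed for aperiodic ground states [11], and aperiodic order has been proved at positive temperature in four dimensions [12]. The size has been used as the input of a computation encoded in ground states [13]. These works do not give the statistics of the weights.

In this note we prove that the proposal of [1] holds, with the exact mean field law, in a three-dimensional model with finite-range interactions, at fixed positive temperature and in the limit of large size. To our knowledge this is the first such proof for a short-range system without disorder. The model is built for the purpose, and we prove nothing about soft spheres.

Using the size as an input is an idea from [13]. The extreme value mechanism is that of high-scoring segments in random sequences [14] and of the random energy model [15].

## 2 A short theoretical review

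### 2.1 The mean field predictions

With one step of replica symmetry breaking, the low free energies $F_\alpha$ of the valleys form a Poisson process with density proportional to $\exp(\beta x(F-F_R))$. Here $\beta=1/T$, $0<x<1$, and $F_R$ is a reference value. The law of the ordered weights $w_\alpha\propto e^{-\beta F_\alpha}$ is the Poisson–Dirichlet law $PD(x)$ [15].

Two replicas are at distance $d_0$ if they lie in the same valley and at distance $d_1>d_0$ otherwise. Therefore

$$P(d)=Y\,\delta(d-d_0)+(1-Y)\,\delta(d-d_1),\qquad Y=\sum_\alpha w_\alpha^2. \tag{1}$$

The variable $Y$ has mean $1-x$ and variance $x(1-x)/3$. One expects $x\propto T$ at low temperature and $x=1$ at $T_K$. Just above $T_K$ long-lived valleys should still exist, but none should have a finite weight.

### 2.2 The result

We put $\nu$ spins $\sigma\in\{0,1\}$ on each site of a cube of side $L$. The distance between two configurations is the fraction of spins on which they differ. Its distribution for two independent equilibrium replicas is $P_L(d)$.

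**Theorem.** *There are an integer $\nu$ and a finite-range Hamiltonian with the following properties. The Hamiltonian is translation invariant away from the walls, its wall terms depend only on the distances to the nearby faces, and no coupling depends on $L$. There are temperatures $0<T_K<T_0$ and a continuous increasing function $x(T)$ on $(0,T_0)$ such that $x(T_K)=1$ and $x(T)/T$ has a positive limit as $T\to0$.*

*Fix $T<T_0$, choose $L$ uniformly in $\{1,\dots,\mathcal L\}$, and let $\mathcal L\to\infty$.*

*(a) With probability tending to one, the Gibbs measure is within $e^{-L}$ in total variation of a mixture $\sum_\alpha w_\alpha\mu_\alpha$ of measures with disjoint supports, the valleys. In each valley connected correlations decay exponentially, uniformly in $L$. Heat bath dynamics started from $\mu_\alpha$ stays in that valley up to time $e^{L/100}$ with probability tending to one.*

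*(b) If $T<T_K$, the ordered weights converge in law to $PD(x(T))$, and $P_L(d)$ converges jointly to (1), with deterministic $d_0<d_1$. The limits for the sizes $L$, $L+1$, $L+2$, $L+3$ are independent.*

*(c) If $T_K<T<T_0$, then $\max_\alpha w_\alpha\to0$ and $P_L(d)\to\delta(d-d_1)$ in probability.*

*(d) The valleys are not crystals, and they differ in the bulk. One of the $\nu$ species of spins has local magnetization $\pm m$ with $m>0$, and its magnetization profile has no Bragg peak in any valley. For $T<T_K$, the overlap of this species in a central cube of any diverging side at most $L/3$ has limiting distribution $Y\delta(q-m^2)+(1-Y)\delta(q)$, with the same $Y$ as in (1).*

## 3 The model

The bulk consists of two-dimensional Ising ferromagnets, each storing one bit at low temperature. The walls impose constraints between these bits. Each solution of the constraints selects a run of consecutive non-zero digits in the base 4 expansion of $L-1$, and weak fields give it a free energy equal to a sum over that run.

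The main difficulty is that thermal fluctuations at the walls contribute free energies that grow with $L$, while the weights depend on differences of order one. We arrange the walls so that these large contributions are equal for all solutions.

### 3.1 Wires and sheets

Let $M=L-1$. The sites are $(i,j,z)\in\{0,\dots,M\}^3$. The walls $j=0$, $j=M$ and $i=0$ are the front, back and left walls. Spins are added modulo 2.

Each species of spins has a direction in the $(i,j)$ plane. Its bonds run along that direction and along $z$, and a bond between unequal spins costs energy 1. In the $(i,j)$ square a species thus splits into oriented segments. We call it *straight* if its direction is $\pm(0,1)$.

At a wall we may join the last site of a segment to the nearby first site of a segment of another species, by the same bond at every height $z$. A maximal chain of segments is a *wire*. A wire of $\ell$ sites, taken at all heights, is a *sheet*: an $\ell\times L$ nearest-neighbour Ising ferromagnet.

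The points $(u,M)$ with $0\le u\le M$ are called *nodes*. We use three arrangements of wires, called cables.

- A *plain cable* is one straight species. It runs from each node $u$ to $(u,0)$.
- A *shift cable* uses two straight species. It runs from node $u$ to $(u,0)$, steps to $(u+1,0)$ if $u<M$, and returns to node $u+1$.
- A *tree cable* runs straight from node $u=4y+k$, where $k\in\{0,1,2,3\}$, to $(u,0)$. It continues in direction $(-4,1)$ to $(k,y)$ at the left wall. It passes to $(0,y)$ in the $k$-th of four species of direction $(1,-1)$, and reaches $(y,0)$. It then runs to node $y$ in the $k$-th of four further straight species.

In the tree cable the joints are made at every position along the front and left walls. The slanted segments that miss the left wall all touch the back wall. There we attach to each of them one straight segment of an extra species. Every wire then contains a straight segment, and $L\le\ell\le4L$.

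The wire ends not named in the three descriptions are *loose*. A loose initial end will be pinned to 0, and a loose final end will be free. We also use cables with reversed orientation, and their mirror images under $i\to M-i$.

The *parent* of $u$ is $\lfloor u/4\rfloor$, and its *children* are those of $4u,\dots,4u+3$ that are nodes. The mirror parent and mirror children are defined in the same way in the coordinate $\bar u=M-u$. Together with $u\pm1$, these are the twelve possible *neighbours* of $u$. Through the cables a node can receive a bit from each neighbour. It receives the pinned bit 0 when that neighbour does not exist.

### 3.2 The rules

Each node has *data* $k,\bar k,g,c\in\mathbb Z_4$ and $f,\tau,\lambda,\rho,\bar f\in\{0,1\}$, and a *sign* $s\in\{0,1\}$. In the following rules a node is not counted among its own children or mirror children.

1. $k(0)=0$ and $k(u)=k(u-1)+1$. Likewise $\bar k(M)=0$ and $\bar k(u)=\bar k(u+1)+1$.
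2. $f(0)=0$ and $f(M)=1$. For the other nodes, $f(u)=1$ exactly when some child has $f=1$. If $f(u)=0$ then $g(u)=0$, and otherwise $g(u)=g(\text{parent})+\mathbf 1[k(u)=0]$.
3. $\tau(u)=1$ is allowed only if $f(u)=1$, $k(u)=0$ and $g(u)=\bar k(u)$. As integers, $\lambda(u)=\tau(u)+\sum_{\rm children}\lambda$, and $\lambda(0)=1$.
4. $\rho(u)=1$ exactly when $k(u)\ne0$ and some child has $\tau=1$ or $\rho=1$.
5. $\bar f(u)=1$ exactly when $\tau(u)=1$ or some mirror child has $\bar f=1$. If $\bar f(u)=1$ then $c(u)=\bar k(u)$. Otherwise $c(u)=c(u-1)$, with $c(-1)=0$.
6. $s(M)=0$, and $s(u)=s(\text{mirror parent})+\mathbf 1[\bar k(u)=c(u)]$ for $u<M$.

These rules can be solved in order. Rule 1 gives the last base 4 digits of $u$ and $\bar u$. By rule 2, $f$ marks the non-zero numbers $\lfloor M/4^l\rfloor$, and $g$ counts their zero digits modulo 4.

By rule 3 exactly one node $\alpha$ has $\tau=1$. It must be *eligible*, which means:

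$$\alpha=\lfloor M/4^l\rfloor>0 \text{ for some } l,\qquad \alpha\equiv0,\qquad \#\{\text{zero digits of }\alpha\}\equiv M \pmod 4. \tag{2}$$

Thus $\alpha$ selects a zero digit of $M$. By rule 4, $\rho$ marks the maximal, possibly empty, run of non-zero digits immediately to the left of that zero. We call it the run of $\alpha$. Rules 5 and 6 then determine the remaining variables. The solutions are therefore in bijection with the eligible nodes.

A *tile* is a list of data for a node and its twelve neighbours, with blanks for missing neighbours, that obeys rules 1–5 at the node. The cases $u=0$ and $u=M$ are recognized by the blanks. Tiles do not contain signs. The set $\mathcal R$ of tiles is finite and independent of $L$.

A node with sign $s$ and tile $r_0$ is represented by the bits

$$b=(s,(b_r)_{r\in\mathcal R}),\qquad b_r=s+\mathbf 1[r=r_0]. \tag{3}$$

We write $e_r=b_r+s$. Every yes/no property of the tile is a sum of some of the $e_r$, and so is linear in $b$.

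### 3.3 The Hamiltonian

For each bit of $b$ we take a plain cable, and the cables that send this bit to the twelve neighbours. We add three more plain cables, the *field cables*. This fixes $\nu$.

The ends of the sheets are grouped into *junctions* $J$, and

$$H=\#\{\text{bonds between unequal spins}\}+\sum_J\sum_{z=0}^MV_{J,z}. \tag{4}$$

Here $V_{J,z}$ depends on the end spins of $J$ at height $z$. For a *hard* junction it equals 0 if these spins belong to an allowed set $\mathcal A_J$, and $K=1/16$ otherwise. There are three kinds of hard junction.

- **Loose ends.** Here $\mathcal A_J=\{0\}$ for a pinned end and $\mathcal A_J=\{0,1\}$ for a free end.
- **Front junctions.** The plain wires carrying $b$ meet at $(u,0)$. The condition is that $e_r=1$ for exactly one $r$.
- **Node junctions.** All ends at node $u$ meet here. Let $b$ be the spins of the plain wires just mentioned. The conditions are the following linear equations.
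  - Each outgoing wire to a neighbour equals the corresponding bit of $b$.
  - For each neighbour and each value of the data, two sums agree. The first is the sum of $e_r$ over the tiles assigning that value to that neighbour. The second is the sum of the $e_r$ received from that neighbour over the tiles whose own data have that value.
  - Rule 6 holds, with its indicator written as a sum of the $e_r$. On the edge $u=M$ of the cube it reads $s=0$.
  - For $k=1,2,3$, the $k$-th field wire equals the sum of $e_r$ over the tiles whose own data have $\rho=1$ and last digit $k$.

Finally, the front end of each wire of the $k$-th field cable is a *field junction*. It has $V_{J,0}=-h_k\sigma$ and $V_{J,z}=0$ for $z>0$. We take

$$h_1=h,\qquad h_2=2h,\qquad 2h<h_3<3h\le K/6,$$

and fix $h$ and $h_3$ in Section 5.1. The Hamiltonian has the locality properties stated in the Theorem.

A *label* $a$ assigns one bit to every sheet. It is *admissible* if it satisfies all the hard junctions. For an admissible label each node carries one tile, and the entries of that tile are the true data of its neighbours. A missing neighbour sends the zero vector and so forces a blank. Conversely, the data and signs determine the bit of every wire through its initial end. Hence the admissible labels $a_\alpha$ are in bijection with the eligible nodes $\alpha$.

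Putting the linear and non-linear conditions on opposite walls gives the following property.

> **Symmetry.** For each hard junction, any element of $\mathcal A_J$ can be sent to any other by a map that preserves $\mathcal A_J$ and consists of permuting ends and flipping some of them.

At a node or a loose end, $\mathcal A_J$ is a linear space and we use its translations. At a front junction we use the permutations of $\mathcal R$ and the flip of all the bits.

## 4 Rigorous results on the dynamics

### 4.1 The contour expansion

We first set up the expansion that defines the valleys. Throughout, $L$ is large. There are at most $C_0L$ sheets, and each junction has at most $C_0$ ends.

Draw the dual edge of every bond between unequal spins. The connected components, joined through plaquette centres, are the *contours*. Each contour $\gamma$ is by itself the boundary of a set of sites in its sheet. This set is unique up to complementation, and we choose it as follows and call it $I(\gamma)$.

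- If $|\gamma|<L/4$, the contour lies in a square of side at most $|\gamma|+2\le2|\gamma|$. The complement of this square in the sheet is connected. We take the set that lies inside the square.
- Otherwise we take the set that avoids a fixed corner of the sheet.

Every configuration can now be written uniquely as

$$\sigma=a+\eta,\qquad \eta=\sum_\gamma\mathbf 1_{I(\gamma)},$$

where $a$ is a label. Let $Z(a)$ and $\mu_a$ be the partition function and the Gibbs measure restricted to label $a$. The valleys are $\mu_\alpha=\mu_{a_\alpha}$.

The *shadow* of $\gamma$ is the set of points $(J,z)$ such that $I(\gamma)$ contains an end spin of $J$ at height $z$. It has at most $8|\gamma|$ points; for a long contour this follows from $2L\le8|\gamma|$. The *support* of $\gamma$ consists of its shadow and the plaquettes it touches, and has at most $10|\gamma|$ points.

We group the contours of a configuration into *polymers* $\Gamma$ by linking contours whose shadows meet. Let $|\Gamma|$ be the total length. Then

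$$Z(a)=e^{-\beta H(a)}\,\Xi(a),\qquad \Xi(a)=\sum_{\{\Gamma\}}\prod_\Gamma\zeta_a(\Gamma),$$

where the sum is over families of polymers with disjoint supports. The weights satisfy

$$0<\zeta_a(\Gamma)=e^{-\beta[H(a+\eta_\Gamma)-H(a)]}\le e^{-\beta(1-8K)|\Gamma|}=e^{-\beta|\Gamma|/2}.$$

At most $A^n$ contours of length $n$ have a given point in their support, with $A$ depending only on $C_0$. Indeed, there are $O(n^2)$ possible starting places for both short and long contours. Explore a polymer along a spanning tree of its contours. This bounds $\sum_{\Gamma\ni p}t^{|\Gamma|}$ by the least solution of $F=\sum_{n\ge1}(At)^n(1+F)^{10n}$, which tends to zero with $t$. So there is a $\beta_0$ such that for $\beta\ge\beta_0$, every label $a$ and every point $p$,

$$\sum_{\Gamma\ni p}\zeta_a(\Gamma)\,e^{11|\Gamma|}\le\frac1{64}. \tag{5}$$

We shall enlarge $\beta_0$ below, independently of the fields, and set $T_0=1/\beta_0$.

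By (5), the Kotecký–Preiss theorem [16] applies with the two functions $|{\rm supp}\,\Gamma|$ and $|\Gamma|$. Single points may be included as polymers of weight zero. The theorem gives

$$\ln\Xi(a)=\sum_X\phi_a(X),\qquad \sum_{X\ni p}|\phi_a(X)|\,e^{|X|}\le1. \tag{6}$$

The sum is over *clusters* $X$, that is, sets of polymers connected through their supports. Here $|X|$ is the total length, and $\phi_a(X)$ depends only on the polymers in $X$ and their weights. The same statement holds for complex weights obeying the same bound in modulus.

**Lemma 1.** *Under $\mu_a$, connected correlations decay exponentially with distance, uniformly in $a$ and $L$. For a spin at distance $n$ from the boundary of its sheet, $\langle(-1)^\eta\rangle=m+O(e^{-cn})$, where $m>0$ is the spontaneous magnetization of the square lattice.*

*Proof.* Inserting a product of factors $(-1)^\eta$ multiplies each polymer weight by a sign. The logarithm of the expectation is thus a difference of two series (6). Only clusters that enclose one of the chosen spins in some $I(\gamma)$ contribute.

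A cluster of size $n$ that encloses a given spin meets one of $O(n^2)$ specified plaquettes. So the enclosing clusters of size at least $n$ contribute $O(e^{-n/2})$. A cluster enclosing two spins has size at least a constant times their distance, which gives the decay. The clusters of size less than $n/10$ around a spin at distance $n$ from the boundary are those of the infinite square lattice, which gives the second statement. ∎

**Lemma 2.** *For large $\beta_0$ there is a decreasing analytic function $\epsilon(\beta)=e^{-2\beta}+O(e^{-3\beta})$, with values in $(0,1/2)$, for which the following holds. Put*

$$\kappa_k=2\,{\rm artanh}\big[(1-2\epsilon)\tanh(\beta h_k/2)\big],\qquad W_\alpha=\prod_{k\,\in\,\text{run of }\alpha}e^{\kappa_k}. \tag{7}$$

*Then $Z(a_\alpha)=Z_0W_\alpha(1+o(1))$ uniformly in $\alpha$, with $Z_0$ independent of $\alpha$. The labels that are not admissible contribute at most $Z_0e^{-2L}$ in total.*

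*Proof.* By (6), the clusters with $|X|\ge L/20$ contribute $O(L^3e^{-L/20})$ to $\ln\Xi(a)$. Clusters containing no point $(J,z)$ do not depend on $a$.

Each remaining cluster stays within distance $L/10$, measured along the sheets, of a junction that it touches. Since all sheets have length at least $L$, it touches no other junction. Let $\psi_J(a)$ be the sum over these clusters for the junction $J$. Then $|\psi_J|\le L$, and

$$\ln Z(a)={\rm const}+\sum_J\Big[\psi_J(a)-\beta\sum_zV_{J,z}(a)\Big]+O(L^3e^{-L/20}). \tag{8}$$

The function $\psi_J$ depends only on the bits at $J$. It is computed from identical strips of width $L/10$, one for each end of $J$. Consider a map as in the Symmetry property. It preserves $V_{J,z}$, so permuting the strips turns the polymer weights for given bits into the weights for their image. Hence **$\psi_J$ is exactly constant on $\mathcal A_J$**. A violated hard junction lowers its term in (8) by at least $(\beta K-2)L$.

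To evaluate a field junction, apply (8) to a single $L\times L$ sheet with only this field. Let $\epsilon_L$ be the probability, in zero field, that $\eta=1$ at the corner. For this sheet,

$$\frac{Z(1)}{Z(0)}=\frac{(1-\epsilon_L)e^{\beta h_k}+\epsilon_L}{1-\epsilon_L+\epsilon_Le^{\beta h_k}}. \tag{9}$$

As in Lemma 1, $\epsilon_L$ converges exponentially fast to a convergent power series $\epsilon$ in $e^{-\beta}$. Its leading term is $e^{-2\beta}$, from the contour that cuts off the corner. So $\epsilon$ has the stated properties for large $\beta_0$. By (9), changing a field wire from 0 to 1 raises the term of its field junction by $\kappa_k+O(e^{-cL})$.

In $a_\alpha$ there is one field wire equal to 1 for each digit of the run. This proves the first statement. Since $\kappa_k\le\beta h_3\le\beta K/6$, the other labels contribute at most

$$Z_0\,2^{C_0L}\exp\big(-(\beta K-2)L+\beta KL/2+1\big).$$

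This is at most $Z_0e^{-2L}$ for large $\beta_0$. ∎

We show in Section 5.1 that eligible nodes exist with probability tending to one. When they do, $W_\alpha\ge1$, and Lemma 2 gives the decomposition in (a) with

$$w_\alpha=(1+o(1))\,W_\alpha\Big/\sum_\gamma W_\gamma. \tag{10}$$

### 4.2 On the life time of the valleys

In heat bath dynamics each spin is resampled at rate one. Call a configuration *good* if, in every sheet, fewer than $L/4$ spins of the initial end column differ from the label. Two good configurations that differ in one spin have the same label.

Under any $\mu_a$, the probability that given polymers are all present is at most the product of their weights. Let $S_J$ be the total length of the polymers touching $J$. By (5),

$$\langle e^{S_J}\rangle\le\prod_{\Gamma\text{ touching }J}\big(1+\zeta_a(\Gamma)e^{|\Gamma|}\big)\le e^{L/64}.$$

If $L/4$ spins of a column at $J$ differ from the label, then $S_J\ge L/32$. The Gibbs probability of not being good is therefore at most $C_0Le^{-L/64}$.

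In the stationary dynamics, consider the updates before time $t$ that begin or end in a configuration that is not good. Their expected number is at most $2\nu C_0L^4\,t\,e^{-L/64}$, and the label can change only at such an update. Starting from $\mu_\alpha$ multiplies the bound by at most $2/w_\alpha$. By (10) this factor is at most a power of $L$, since $M$ has $O(\ln L)$ digits. Taking $t=e^{L/100}$ completes the proof of (a).

## 5 Rigorous results on the statics

### 5.1 The weights at equilibrium

**The parameter $x$.** Define $x=x(T)>0$ by

$$e^{x\kappa_1}+e^{x\kappa_2}+e^{x\kappa_3}=4, \tag{11}$$

and put $\pi_k=e^{x\kappa_k}/4$. Each $\kappa_k$ increases with $\beta$, so $x$ is continuous and increasing in $T$. By (9), $\kappa_k-\beta h_k\to0$ as $T\to0$, so $x/T$ has a positive limit.

Choose $h$ so small that $e^{3\beta_0h}<4/3$. Then $x>1$ near $T_0$, and there is a unique $T_K<T_0$ with $x(T_K)=1$.

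We choose $h_3$ so that the $\kappa_k$ never lie in a common lattice. The ratio $\kappa_2/\kappa_1$ is analytic in $\beta$ and tends to 2 as $\beta\to\infty$. It is always less than 2, because (7) is strictly concave in the field. It is therefore not constant, and is rational for only countably many $\beta$. For each of these, $\kappa_3/\kappa_1$ is rational for only countably many $h_3$. We take $h_3$ outside the resulting countable set.

**The tail of one run.** Read independent uniform digits until the first zero, and let $W$ be the product of $e^{\kappa_k}$ over the digits before it. The function $G(y)=\Pr(\ln W>y)$ equals 1 for $y<0$. For $y\ge0$ it satisfies $G(y)=\frac14\sum_{k=1}^3G(y-\kappa_k)$. Hence $U(y)=e^{xy}G(y)$ obeys, for $y\ge0$,

$$U(y)=U_0(y)+\sum_{k:\,\kappa_k\le y}\pi_kU(y-\kappa_k),\qquad U_0(y)=\tfrac14e^{xy}\,\#\{k:\kappa_k>y\}.$$

This is a renewal equation with a non-lattice step law and a directly Riemann integrable source. The key renewal theorem [17] gives $U(y)\to C=\int_0^\infty U_0\big/\sum_k\pi_k\kappa_k>0$. Thus $\Pr(W>t)\sim Ct^{-x}$. For given non-zero digits $k_1,\dots,k_R$ it follows that

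$$\Pr(W>t,\ \text{the run begins with }k_1\dots k_R)=4^{-R}\Pr\big(W>te^{-\sum_l\kappa_{k_l}}\big)\sim\pi_{k_1}\cdots\pi_{k_R}\,Ct^{-x}. \tag{12}$$

The law of a run is invariant under reversal, so (12) also holds for its last $R$ digits.

**The digits of $M$.** Fix a large integer $\omega$ and let $n=\lfloor\log_4\mathcal L\rfloor-\omega$. Up to an error $O(4^{-\omega})$ in total variation, the following statements hold.

- The last $n$ digits of $M$ are independent and uniform.
- They are independent of the leading part, which is non-zero and has at most $\omega+1$ digits.
- The numbers $M,\dots,M+3$ differ only in their last $\omega$ digits.

We condition on the leading part and on the last $\omega$ digits, and let $\omega\to\infty$ after $\mathcal L\to\infty$.

Read from the left, the zeros cut the digits into $(1+o(1))n/4$ runs. The runs involving conditioned digits have a total weight that is bounded in probability. The others are successive terms of an independent sequence with the law of $W$.

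By (2), a run gives a valley exactly when its ordinal number is congruent to $M$ modulo 4. So each size has $(1+o(1))n/16$ valleys. Four consecutive sizes use four disjoint subsequences of the same independent runs.

**Below $T_K$.** Here $x<1$. Divide the $W_\alpha$ by $(Cn/16)^{1/x}$. By (12) and the Poisson limit theorem for independent variables [18], they converge to a Poisson process on $(0,\infty)$ with intensity $xt^{-1-x}dt$. The last $R$ digits of the runs become independent marks with law $\pi^{\otimes R}$. The four subsequences give independent processes. The $o(n)$ fluctuation in the number of terms does not affect the limit.

The points smaller than $t$ have a sum of mean $O(t^{1-x})$. We may therefore normalize by the total sum, and (10) converges to $PD(x)$. In terms of $F=-T\ln W$, the intensity is proportional to $e^{\beta x(F-F_R)}dF$, as predicted in [1].

**Above $T_K$.** Here $x>1$, so $W$ has a finite mean. By the law of large numbers, $\max_\alpha w_\alpha\to0$.

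We need one more consequence of this description.

**Lemma 3.** *Let $T\neq T_K$, and draw $\alpha$ and $\gamma$ independently with the weights $w$. Then $\alpha/L\to0$ in probability. There are numbers $\varepsilon_R\downarrow0$ such that for every integer $t$,*

$$\limsup_{\mathcal L\to\infty}\Pr\big(\alpha\ne\gamma,\ \gamma-\alpha\equiv t \ \ {\rm mod}\ 4^R\big)\le\varepsilon_R.$$

*Proof.* The valleys $\lfloor M/4^l\rfloor$ with bounded $l$ have a total $W$ that is bounded in probability, while $\sum_\alpha W_\alpha\to\infty$. This gives the first statement.

The residue of $\alpha$ modulo $4^R$ is given by the $R-1$ digits to the left of the selected zero. For $x<1$ these are, in the limit, the independent marks above. We may then take $\varepsilon_R=(\max_k\pi_k)^{R-1}$.

For $x>1$, the pairs (weight, residue) of successive runs form a stationary sequence with finite range of dependence. Each residue has probability at most $4^{1-R}$. By the law of large numbers, the limiting total weight of any residue is at most

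$$\varepsilon_R=\sup\{\mathbb E[W;E]:\Pr(E)\le4^{1-R}\}\big/\mathbb EW.$$

This tends to zero because $W$ is integrable. ∎

### 5.2 On the shape of $P(d)$

**The pattern in one valley.** We use the mirror coordinate $\bar u$, and number digits from the right starting at 0. Put $v=M-\alpha$ and $v_l=\lfloor v/4^l\rfloor$. By rule 5, $\bar f$ marks the numbers $v_l$, including 0. On the interval $v_{l+1}<\bar u\le v_l$, the variable $c$ equals the $l$-th digit of $v$.

Consider a complete block $B_y=\{\bar u:\lfloor\bar u/4^R\rfloor=y\}$. Call it *regular* if $y$ is none of the $v_l$. Then for $l\le R$ the interval $\lfloor B_y/4^l\rfloor$ contains no marked node, so $c$ has a constant value $c_l$ on it. Iterating rule 6 gives, on $B_y$,

$$(-1)^s=\pm\prod_{l<R}\chi_{c_l}(\bar u_l), \tag{13}$$

where $\bar u_l$ is the $l$-th digit of $\bar u$, and $\chi_c(k)$ is $-1$ for $k=c$ and $+1$ otherwise.

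We say that the block has *level* $p\ge0$ if $v_{p+R+1}<y<v_{p+R}$. In that case $\lfloor B_y/4^l\rfloor$ lies between $v_{p+l+1}$ and $v_{p+l}$, so $c_l$ is the digit of $v$ in position $p+l$.

The four vectors $\chi_c$ satisfy

$$\sum_{k=0}^3\chi_c(k)\chi_{c'}(k)=0\quad(c\ne c'),\qquad\Big|\sum_{k=0}^3\chi_c(k)\xi^k\Big|^2\le8\quad(|\xi|=1). \tag{14}$$

The inequality is the Golay–Rudin–Shapiro argument. For $c=2,3$ the polynomials are $(1+\xi)\mp\xi^2(1-\xi)$, and their squared moduli add up to 8. The other two polynomials are their reversals.

By (13) and (14), every Fourier sum over a regular block has modulus at most $8^{R/2}$. Only $O(\ln L)$ blocks are irregular or incomplete. Taking $4^R$ of order $L^{2/3}$ gives, in every valley,

$$\sup_\varphi\Big|\sum_u(-1)^{s(u)}e^{i\varphi u}\Big|=O(L^{5/6}). \tag{15}$$

The species in part (d) is the plain cable carrying $s$. By Lemma 1, its magnetization on the plane $i=u$ is $m(-1)^{s(u)}$ away from the walls. By (15) this profile has no Bragg peak.

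**Two valleys.** Draw $\alpha$ and $\gamma$ as in Lemma 3, and put $v'=M-\gamma$. Fix an integer $Q$ and then a large $R$.

Suppose that $v$ and $v'$ have the same digits in positions $p+2,\dots,p+R-1$. Then $\gamma-\alpha=v-v'$ is congruent modulo $4^{p+R}$ to an integer of modulus less than $4^{p+2}$. By Lemma 3, the probability that $\alpha\ne\gamma$ and this happens for some $p<Q$ is at most $2Q4^{Q+1}\varepsilon_R$ in the limit. We discard this event and take $\alpha\ne\gamma$.

On a block that has level $p<Q$ for both valleys, we then have $c_l\ne c'_l$ for some $2\le l<R$. Summing first over the digit $\bar u_l$ and using (14) gives

$$\sum_{\bar u\in B_y}(-1)^{s_\alpha+s_\gamma}\,\Phi(\bar u)=0\quad\text{for every function $\Phi$ of period 16}. \tag{16}$$

Since $v/M$ and $v'/M$ tend to 1, these blocks cover all but a fraction $4^{-Q}+o(1)$ of the nodes.

We now include the other species. The data $k$ and $\bar k$ have period 4. The variable $c$ has $O(\ln L)$ jumps, and the remaining data vanish outside $O(\ln L)$ nodes. So the nodes split into $O(\ln L)$ intervals on each of which the tile has period 16. By (3), identity (16) therefore holds with $s$ replaced by any bit of $b$, except on $O(\ln L)$ blocks.

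The wires that carry a bit of $b$ form finitely many families, each indexed by the node where the wire starts. In each family the length is piecewise linear in that index up to $O(1)$, with boundedly many pieces. It is thus constant up to $O(4^R)$ on all but $O(1)$ blocks. Let $\mathcal L\to\infty$, then $R\to\infty$, then $Q\to\infty$. The contribution of these wires to the volume average of $(-1)^{a_\alpha+a_\gamma}$ tends to zero in probability.

The other wires are the pinned ones and the field wires. Apart from $O(\ln L)$ field wires, they carry 0 in both valleys. Their lengths are also piecewise linear, so they hold a fraction of the spins that converges to some $\theta\in(0,1)$. The volume average of $(-1)^{a_\alpha+a_\gamma}$ is therefore 1 for $\alpha=\gamma$, and tends to $\theta$ for $\alpha\ne\gamma$.

**Thermal fluctuations.** Given the two valleys, the overlap of the replicas is the volume average of $(-1)^{a_\alpha+a_\gamma+\eta+\eta'}$, with $\eta$ and $\eta'$ independent. By Lemma 1 its variance tends to zero. Its mean is $m^2$ times the average just computed, up to $o(1)$. The distance therefore concentrates at

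$$d_0=\frac{1-m^2}2\quad(\alpha=\gamma),\qquad d_1=\frac{1-\theta m^2}2\quad(\alpha\ne\gamma).$$

The first case has probability $Y=\sum_\alpha w_\alpha^2$. Together with Section 5.1, this proves (b) and (c).

Finally, a central cube of side at most $L/3$ meets only blocks of level 0 in both valleys, with probability tending to one. If its side diverges, the two incomplete blocks at its edges are negligible. Identity (16) with $\Phi=1$ and Lemma 1 then show that the overlap of the species $s$ tends to $m^2$ for $\alpha=\gamma$ and to 0 otherwise. This proves (d) and completes the proof of the Theorem. ∎

Some limits of the result should be kept in mind.

- The bulk is a family of Ising layers, and the walls select among its many pure states. The transition at $T_K$ appears in the weights and in $P(d)$, while the free energy density is analytic there. The number of valleys is of order $\ln L$, so there is no extensive complexity.
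- The number of species is very large, and the cancellation in Lemma 2 relies on exact symmetries. We do not claim stability under generic perturbations.
- Independence holds for four consecutive sizes. The sizes $L$ and $L+4$ typically have nearly the same weights.
- We have not treated the two-step relaxation of the energy observed in [1].

Within these limits, a finite interaction range, three dimensions and the absence of disorder are compatible with the full statistics of weights and distances proposed in [1]. Whether a simple pair potential produces the same statistics remains open.
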